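\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
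\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\title[L\'evy flights in long-range quantum spin systems]{L\'evy flights in long-range quantum spin systems with dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the large-scale behavior of equilibrium spin correlations in the XY and XXZ models on $\Z^d$ with couplings $|x-y|^{-\alpha}$, $\alpha>d/2$, and dephasing of any positive strength. For $\alpha<1+d/2$, the golden rule predicts fractional diffusion of order $2\alpha-d$. We prove this prediction at zero magnetization, and at every magnetization if $\alpha\geq d$. We disprove it at nonzero magnetization if $\alpha<d$: the order is then $d/(d+1-\alpha)$. We identify the transport coefficients in both cases, and we also treat the critical and diffusive regimes.
\end{abstract}

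\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
We study the transport of magnetization in a lattice of quantum spins $1/2$ with power-law couplings. Let $d\geq1$ and
\[
J(r)\coloneqq |r|^{-\alpha}\quad (r\in\Z^d\setminus\{0\}),\qquad J(0)\coloneqq0,\qquad \alpha>\frac d2 .
\]
Thus $J\in\ell^2(\Z^d)$, but $J$ is summable only if $\alpha>d$. Let $V\in\ell^2(\Z^d)$ be real and even, and let $m\in(-1,1)$. We write $Z_x$ for the third Pauli matrix at the site $x$ and $\sigma^\pm_x$ for the raising and lowering operators, so that $[\sigma^+,\sigma^-]=Z$ and $[Z,\sigma^\pm]=\pm2\sigma^\pm$. Two spins interact through
\[
h_{xy}\coloneqq J(x-y)\big(\sigma_x^+\sigma_y^-+\sigma_x^-\sigma_y^+\big)+\tfrac12V(x-y)(Z_x-m)(Z_y-m).
\]
Let $H_L$ be the sum of the $h_{xy}$ over the unordered pairs in the periodic box $\Lambda_L=\{-L,\dots,L\}^d$, where $x-y$ is reduced to $\Lambda_L$ modulo $2L+1$. Observables evolve according to the Lindblad equation
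\begin{equation}\label{eq:lindblad}
\partial_tA=\cL_LA\coloneqq i[H_L,A]+\frac\gamma2\sum_{x\in\Lambda_L}(Z_xAZ_x-A),
\end{equation}
where $\gamma>0$ is the dephasing rate. The choice $V=0$ gives the XY model, and multiples of $J$ give the XXZ models. The shifts by $m$ in $h_{xy}$ only add to $H_L$ a constant and a multiple of $\sum_xZ_x$. They do not affect the evolution of the $Z_x$.

The product state $\omega$ with one-site density matrix $M=(1+mZ)/2$ is invariant. It is the infinite-temperature state of magnetization $m$. We are interested in the correlation function and in the structure factor
\begin{equation}\label{def:S}
C(x,t)\coloneqq\lim_{L\to\infty}\frac{\omega\big((Z_0-m)\,e^{t\cL_L}(Z_x-m)\big)}{1-m^2},\qquad S(q,t)\coloneqq\sum_{x\in\Z^d}e^{iq\cdot x}C(x,t).
\end{equation}

By the golden rule, two spins at distance $r$ should be exchanged at a rate proportional to $J(r)^2$. This leads to the \emph{L\'evy flight prediction}
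\begin{equation}\label{eq:prediction}
S(q,t)\approx\exp\big(-D|q|^{2\alpha-d}\,t\big)\quad\text{as }q\to0,\qquad \frac d2<\alpha<\alpha_c\coloneqq1+\frac d2 .
\end{equation}
It was conjectured by Schuckert, Lovas and Knap \cite{SLK} for the isolated XY model ($\gamma=0$), supported there by simulations at $m=0$, and then observed in a chain of trapped ions \cite{Joshi}. For equation \eqref{eq:lindblad} with $V=0$, Catalano et al.\ \cite{Catalano} obtained it by second-order perturbation theory at large $\gamma$. Their effective dynamics is the exclusion process with long jumps \cite{Jara}, which gives the same exponent at every magnetization. They point out that perturbation theory in $\gamma$ does not reach the long-time behavior at weak dephasing, and leave that regime open.

The analogous problem for free fermions is studied in \cite{SAB,DGKA}. There the two-point function obeys a closed equation. This is not so for spins, even when $d=1$ and $V=0$. For energy transport in isolated long-range systems, we refer to \cite{NS}.

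Our aim is to decide whether \eqref{eq:prediction} holds for \eqref{eq:lindblad}, for all $d$, $\alpha$, $V$, $m$ and $\gamma>0$. We are not aware of an earlier proof of \eqref{eq:prediction} for this model at a finite value of $\gamma$.

\subsection{Functional framework and notation}\label{subsec:notation}
For observables $A,B$ supported in a finite set $\Lambda$, we put $\la A,B\ra\coloneqq\operatorname{tr}(M_\Lambda^{1/2}A^*M_\Lambda^{1/2}B)$, where $M_\Lambda=M^{\otimes\Lambda}$. With $\kappa\coloneqq\sqrt{1-m^2}$, the identity and
\[
e^0\coloneqq(Z-m)/\kappa,\qquad e^\pm\coloneqq\sqrt{2/\kappa}\;\sigma^\pm
\]
form an orthonormal basis at one site. A \emph{monomial} is a product $\prod_{x\in E}e_x^{s_x}$, where $E\subset\Z^d$ is finite and nonempty and $s_x\in\{0,+1,-1\}$. Its \emph{degree} is $|E|$ and its \emph{charge} is $\sum_xs_x$. We write $e_E^0\coloneqq\prod_{x\in E}e^0_x$.

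Let $\cH$ be the Hilbert space having the monomials as orthonormal basis. Finite linear combinations of monomials are called \emph{local}. The operator $\cK$ multiplies a monomial by its number of factors $e^\pm$. We denote by $\Pi$ the orthogonal projection onto $\ker\cK$, whose elements are called \emph{diagonal}, and we set $u^\perp\coloneqq u-\Pi u$. The component of degree $n$ of $u$ is $u_n$. The infinite-volume generator is defined on local vectors by
\[
\cL\coloneqq\cA-\gamma\cK,\qquad \cA\coloneqq\sum_{\{x,y\}\subset\Z^d}\cA_{xy},\qquad\cA_{xy}\coloneqq i[h_{xy},\cdot\,].
\]

Let $\tau_x$ be the translation by $x$. For $q\in[-\pi,\pi]^d$ and $A$ local, we write $[A]_q$ for the formal wave $\sum_xe^{iq\cdot x}\tau_xA$, and we set
\[
\la[A]_q,[B]_q\ra\coloneqq\sum_xe^{iq\cdot x}\la A,\tau_xB\ra,\qquad\text{so that}\quad[\tau_xA]_q=e^{-iq\cdot x}[A]_q .
\]
The completion of the waves of charge $0$ is denoted by $\cH_q$. The completion of the waves of charge $\pm1$ with $q=0$ is denoted by $\cG_\pm$. Choosing one monomial in each translation class gives an orthonormal basis of these spaces, and the terminology above applies to them. The magnetization wave is the unit vector
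\[
\rho_q\coloneqq[e^0_0]_q\in\cH_q .
\]

We show in Proposition~\ref{prop:semigroup} that $\cL$ induces the generator $\cL_q$ of a contraction semigroup on $\cH_q$, that the limit in \eqref{def:S} exists, and that $S(q,t)=\la\rho_q,e^{t\cL_q}\rho_q\ra$. If $m=0$ or $\alpha>d$, it also induces generators $\cL_\pm$ on $\cG_\pm$. We then define the autocorrelation of the total transverse magnetization,
\[
G(t)\coloneqq\la[e_0^+]_0,e^{t\cL_+}[e_0^+]_0\ra .
\]

For $W\in\ell^2(\Z^d)$, we write $\widehat W(k)=\sum_rW(r)e^{ik\cdot r}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the parameters of the model and on fixed degrees or observables, but never on $q$. For vectors, $O(\cdot)$ and $o(\cdot)$ refer to the norm.

\subsection{Main results}
We distinguish three cases, and define an exponent $z$ in each:
\[
\begin{array}{lll}
\text{(I)}&\alpha\leq\alpha_c,\ \text{ and }m=0\text{ or }\alpha>d:\qquad&z\coloneqq2\alpha-d;\\[2pt]
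\text{(II)}&\alpha\leq\alpha_c,\ \ m\neq0\text{ and }\alpha\leq d:&z\coloneqq d/(d+1-\alpha);\\[2pt]
\text{(III)}&\alpha>\alpha_c:&z\coloneqq2 .
\end{array}
\]
We set $\lambda(q)\coloneqq|q|^z$ if $\alpha\neq\alpha_c$, and $\lambda(q)\coloneqq|q|^2\log(1/|q|)$ if $\alpha=\alpha_c$.

\begin{theo}\label{theo:main}
Let $d\geq1$, $\alpha>d/2$, $\gamma>0$, $m\in(-1,1)$, and let $V\in\ell^2(\Z^d)$ be real and even. Then
\[
\lim_{q\to0}\ \sup_{t\geq0}\ \big\|e^{t\cL_q}\rho_q-e^{-t\psi(q)}\rho_q\big\|=0,
\quad\text{and hence}\quad
\lim_{q\to0}\ \sup_{t\geq0}\ \big|S(q,t)-e^{-t\psi(q)}\big|=0,
\]
where $\psi$ is given as follows.
\begin{enumerate}[label=\textnormal{(\Roman*)},itemsep=4pt]
\item $\psi=D\lambda$ with $D=c_{d,\alpha}\int_0^\infty|G(t)|^2\,\dd t\in(0,\infty)$. Here $c_{d,\alpha}=\int_{\R^d}|e^{ir_1}-1|^2|r|^{-2\alpha}\,\dd r$ if $\alpha<\alpha_c$, and $c_{d,\alpha_c}=|\Sph^{d-1}|/d$.
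\item $\psi=D\lambda$, where $D>0$ does not depend on $V$ and is given explicitly in Lemma~\ref{lem:symbol}. If $\alpha<\min(d,\alpha_c)$, then $D=c'_{d,\alpha}\gamma^{1-z}|m|^{z-2}$.
\item $\psi(q)=q\cdot\mathsf Dq$ for a real symmetric positive definite matrix $\mathsf D$.
\end{enumerate}
\end{theo}

The theorem yields the fractional heat equation for the fluctuation field
\[
\cZ_\eps(f)\coloneqq\eps^{d/2}\sum_xf(\eps x)\,e^0_x\in\cH .
\]
Let $P_t\coloneqq\exp(-tD(-\Delta)^{z/2})$ in cases (I) and (II), and $P_t\coloneqq\exp(t\nabla\cdot\mathsf D\nabla)$ in case (III). Let $\lambda_\eps$ be the value of $\lambda(q)$ at $|q|=\eps$.

\begin{cor}\label{cor:main}
Under the assumptions of Theorem~\ref{theo:main}, let $f$ be a Schwartz function on $\R^d$ with compactly supported Fourier transform. Then
\[
\lim_{\eps\to0}\ \sup_{t\geq0}\ \big\|e^{(t/\lambda_\eps)\cL}\cZ_\eps(f)-\cZ_\eps(P_tf)\big\|=0 .
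\]
\end{cor}

\begin{rem}
With $a\coloneqq d+1-\alpha$, one has $d/a-(2\alpha-d)=(2a-d)(a-1)/a$. Therefore \eqref{eq:prediction} is true if $m=0$ or $\alpha\geq d$, and false if $m\neq0$ and $\alpha<d$, however large $\gamma$ is. For $d\geq2$ and $m\neq0$, it fails on the whole interval $(d/2,\alpha_c)$.
\end{rem}

The slowing down in case (II) also occurs without noise, where we have a weaker, one-sided estimate.

\begin{theo}\label{theo:isolated}
Consider case \textnormal{(II)} with $\gamma=0$, and let $f$ be as in Corollary~\ref{cor:main}. There is $C>0$ such that, for all small $\eps$ and all $t\geq0$,
\[
\limsup_{L\to\infty}\big\|e^{t\cL_L}\cZ_\eps(f)-\cZ_\eps(f)\big\|\leq C(1+t)\,\lambda_\eps^{1/2}.
\]
\end{theo}

If $z/2>2\alpha-d$, there is thus no relaxation at times of order $\eps^{-(2\alpha-d)}$. This rules out \eqref{eq:prediction} for the isolated system when $m\neq0$ and $\alpha$ is close to $d/2$; for $d=1$, the range is $1/2<\alpha<(5-\sqrt5)/4$. We do not settle the conjecture of \cite{SLK} for $\gamma=0$ and $m=0$, and we do not consider states far from equilibrium.

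We now comment on the proof. Like a kinetic operator, $\cL$ is the sum of a skew-symmetric part and of a dissipative part with a large kernel. As in $L^2$ hypocoercivity \cite{DMS}, we add to $\rho_q$ a small corrector which reveals the damping. In case (II), a pair $e^+e^-$ of relative momentum $k$ travels at speed $|m\nabla\widehat J(k)|$, and these speeds have a heavy tail of index $d/(d+1-\alpha)$. Heavy-tailed velocities are a known source of fractional diffusion \cite{MMM}. In kinetic theory they are handled by test functions and correctors containing a resolvent whose scale depends on the velocity \cite{Mellet,BDL,HPT}, and our corrector \eqref{def:W} is of this type.

We also use three ideas from interacting particle systems. Lemma~\ref{lem:bounds} is a graded sector condition in the sense of \cite{SVY}, and we exploit it much as in \cite{HTV}. Lemmas~\ref{lem:gradient} and~\ref{lem:diagonal} play the role of the Boltzmann--Gibbs principle \cite{BR}. Case (III), which we include to complete the picture, rests on a cell problem, as for nongradient systems \cite{KL}.

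The closest work is \cite{Catalano}. Compared with it, our contributions are these:
\begin{enumerate}[label=\textnormal{(\arabic*)},itemsep=3pt]
\item fractional diffusion is proved for the many-body quantum dynamics itself, at every $\gamma>0$;
\item the exponent is shown to depend on the magnetization when $\alpha<\min(d,\alpha_c)$;
\item the fractional diffusion coefficients are identified without any expansion in $\gamma$ or $1/\gamma$.
\end{enumerate}

\subsection{Plan of the paper}
In Section~\ref{sec:prelim}, we construct the dynamics and establish estimates on its resolvent. In Section~\ref{sec:proof}, we reduce Theorem~\ref{theo:main} to one asymptotic identity, prove it in each of the three cases, and then prove Theorem~\ref{theo:isolated}. Appendix~\ref{app:symbol} contains the Fourier computations for case (II).

\section{Preliminaries}\label{sec:prelim}

In this section, $\cX$ is one of the spaces $\cH$ and $\cH_q$ or, if $m=0$ or $\alpha>d$, one of the spaces $\cG_\pm$.

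\subsection{Structure of the generator}
The operator $\cA_{xy}$ acts only on the sites $x,y$ and annihilates the identity. It preserves the charge, and it is skew-adjoint because $h_{xy}$ commutes with $M\otimes M$. With $J=J(x-y)$ and $V=V(x-y)$, the commutation relations give
\begin{equation}\label{eq:rules}
\begin{aligned}
\cA_{xy}e^0_x&=iJ(e^-_xe^+_y-e^+_xe^-_y),&
\cA_{xy}e^\pm_x&=\mp imJe^\pm_y\mp i\kappa Je^0_xe^\pm_y\pm i\kappa Ve^\pm_xe^0_y,\\
\cA_{xy}(e^0_xe^0_y)&=0,&
\cA_{xy}(e^+_xe^-_y)&=iJ(e^0_y-e^0_x).
\end{aligned}
\end{equation}
We split $\cA_{xy}$ into the blocks which take the degree on $\{x,y\}$ from $1$ to $1$, from $1$ to $2$, from $2$ to $2$ and from $2$ to $1$. Summing over the pairs, we obtain, in this order,
\[
\cA=\cT+\cR_++\cR_0+\cR_- .
\]
The operators $\cT$ and $\cR_0$ are skew-symmetric, and $\cR_-=-\cR_+^*$. The operator $\cT$ moves a factor $e^\pm$ from $x$ to an unoccupied site $y$, with amplitude $\mp imJ(x-y)$.

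For a monomial $A$ of degree $n$, the series $\cA A$ has square-summable coefficients. Unless $A=e_x^\pm$, every monomial in this series shares a site with $A$, so each translation class has at most $n(n+1)$ members in the series. Hence $\cL[A]_q\coloneqq[\cL A]_q$ is well defined in $\cH_q$, and the series converges uniformly in $q$. On $\cG_\pm$, the exceptional monomial causes no difficulty, because $mJ\in\ell^1$.

A superscript $\ell$ will mean that only the pairs with $|x-y|\leq\ell$ are kept in $\cA$.

\begin{lem}\label{lem:bounds}
For $u,u'\in\cX$ of degrees $n$ and $n+1$,
\begin{equation}\label{eq:sector}
|\la u',\cR_+u\ra|\leq C\sqrt n\,(\|J\|_2+\|V\|_2)\,\|(1+\cK)^{1/2}u'\|\,\|(1+\cK)^{1/2}u\|,
\end{equation}
where $C$ is an absolute constant. On each degree, $\cR_+$, $\cR_0$, $\cR_-$ are bounded and are the norm limits of $\cR^\ell_+$, $\cR^\ell_0$, $\cR^\ell_-$, uniformly in $q$. The same is true of $\cT$ if $m=0$ or $\alpha>d$.
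\end{lem}

\begin{proof}
Consider an operator given by a family of transitions between basis vectors. Suppose that the squared moduli of the amplitudes leaving any basis vector sum to at most $N_1$, and that at most $N_2$ transitions arrive at any basis vector. By the Cauchy--Schwarz inequality, its norm is at most $\sqrt{N_1N_2}$. Translations act freely on monomials, so $N_1$ and $N_2$ are unchanged when we pass to translation classes.

Let $\beta=\|J\|_2+\|V\|_2$, and consider monomials of degree $n$ with $\cK=k$. The transitions $e_x^0\to e_x^\pm e_y^\mp$ lead to $\cK=k+2$, with $N_1=2n\beta^2$ and $N_2=(k+2)^2$. The transitions $e^\pm_x\to e_x^0e_y^\pm$ and $e^\pm_x\to e_x^\pm e_y^0$ preserve $\cK$, with $N_1=k\beta^2$ and $N_2=2k(n+1)$. Both families have norm at most $C\beta\sqrt n(1+k)$. Summing over $k$ gives \eqref{eq:sector}.

The operator $\cR_0$ preserves supports. On a given support, it is a sum of at most $n^2$ operators of norm $O(\beta)$. If $mJ\in\ell^1$, the Schur test bounds $\cT$ by $n\|mJ\|_1$. Applying these bounds to the couplings $J\mathbf 1_{|r|>\ell}$ and $V\mathbf 1_{|r|>\ell}$ gives the convergence statements.
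\end{proof}

\begin{lem}\label{lem:hopping}
On each degree of $\cX$, the operator $\cT$ is essentially skew-adjoint on local vectors.
\end{lem}

\begin{proof}
It is bounded on each degree of $\cG_\pm$, and it vanishes on degree $1$ of $\cH_q$. In the other cases, fix the labels $s_1,\dots,s_n$. We regard a vector as a function of the positions $(x_1,\dots,x_n)$ which is symmetric under the permutations preserving the labels and vanishes when two positions coincide. Let $P$ be the multiplication by the indicator of distinct positions, and $J_j$ the convolution by $J$ in $x_j$. Then $\cT=P\cT'P$ with $\cT'=-im\sum_js_jJ_j$.

The operator $\cT'$ is a Fourier multiplier with purely imaginary symbol $\theta=-im\sum_js_j\widehat J(k_j)$. This symbol is square integrable on $\T^{nd}$. For $n\geq2$, it is also square integrable on each torus where $\sum_jk_j$ is fixed, which is the setting of $\cH_q$. If $g\in L^2$ is orthogonal to the products of $1\pm\theta$ with all trigonometric polynomials, then $(1\mp\theta)g\in L^1$ has vanishing Fourier coefficients, so $g=0$. Thus $\cT'$ is essentially skew-adjoint on finitely supported functions (modulo translations in $\cH_q$).

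The function $(1-P)J_jPu$ is supported where $x_j=x_i$ for some $i\neq j$, and $\|\mathbf 1_{x_j=x_i}J_j\|\leq\|J\|_2$ by the Cauchy--Schwarz inequality. Hence $P\cT'P\oplus(1-P)\cT'(1-P)$ is a bounded skew-symmetric perturbation of $\cT'$, and it is essentially skew-adjoint. It commutes with $P$ and with the symmetrization, which both preserve finite supports. The claim follows.
\end{proof}

\subsection{The infinite-volume dynamics}
The next uniqueness statement will be used both for the resolvent equation and for the cell problem of case (III).

\begin{lem}\label{lem:unique}
Let $u\in\cX$, and for each $n\geq1$ let $F_n\in\cX$ have degree $n$. Assume that, for all $n$,
\[
\la u,\cL B\ra=\la F_n,B\ra\quad\text{for all local $B$ of degree $n$},\qquad\re\la F_n,u_n\ra\geq\|\Pi u_n\|^2 .
\]
Then $u=0$. The same holds with $\cA$ replaced by $-\cA$.
\end{lem}

\begin{proof}
With $u_0=0$, the equation reads
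\[
\la u_n,(\cT+\cR_0-\gamma\cK)B\ra+\la u_{n+1},\cR_+B\ra-\la\cR_+u_{n-1},B\ra=\la F_n,B\ra .
\]
By Lemma~\ref{lem:bounds}, $u_n\in\Dom(\cT^*)$. By Lemma~\ref{lem:hopping}, we may therefore take $B=u_n$. Taking real parts and summing over $n\leq N$, we get
\[
\sum_{n\leq N}\big(\|\Pi u_n\|^2+\gamma\|\cK^{1/2}u_n\|^2\big)\leq|\la u_{N+1},\cR_+u_N\ra| .
\]
Set $\Sigma_N=\sum_{n\leq N}\|(1+\cK)^{1/2}u_n\|^2$. By \eqref{eq:sector}, $\Sigma_N\leq C\sqrt N(\Sigma_{N+1}-\Sigma_{N-1})$ with $C$ independent of $N$. Thus $\Sigma_{N+1}\geq(1+C^{-1}N^{-1/2})\Sigma_{N-1}$. If $u\neq0$, then $\Sigma_N$ grows faster than any power of $N$, which contradicts $\Sigma_N\leq(1+N)\|u\|^2$.
\end{proof}

To compare different values of $q$, let $c(A)$ be the barycenter of the monomial $A$, with weight $1$ for each factor $e^0$ and weight $1/2$ for each factor $e^\pm$. The vectors
\begin{equation}\label{eq:gauge}
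e^{iq\cdot c(A)}[A]_q
\end{equation}
depend only on the translation class of $A$. We use these orthonormal bases to identify $\cH_q$ with $\cH_0$.

\begin{prop}\label{prop:semigroup}
The closure of $\cL$ generates a contraction semigroup on $\cX$, and its adjoint is the closure of $-\cA-\gamma\cK$. On $\cH$, $e^{t\cL_L}\to e^{t\cL}$ strongly as $L\to\infty$. The $C(x,t)$ are the Fourier coefficients of $S(q,t)=\la\rho_q,e^{t\cL_q}\rho_q\ra$, and this function is real and continuous.
\end{prop}

\begin{proof}
We use standard semigroup theory \cite{EN}. The operators $\pm\cA-\gamma\cK$ are dissipative on local vectors. By Lemma~\ref{lem:unique} with $F_n=u_n$, the operators $1-(\pm\cA-\gamma\cK)$ have dense range. By the Lumer--Phillips theorem, both closures are generators. Each is contained in the adjoint of the other, hence equal to it.

For $A$ local, $\cL_LA\to\cL A$ in $\cH$, since $J,V\in\ell^2$. Likewise, $q\mapsto\cL_qB$ is continuous for $B$ local, in the identification \eqref{eq:gauge}. The Trotter--Kato theorem gives the convergence of $e^{t\cL_L}$ and the strong continuity of $e^{t\cL_q}$ in $(q,t)$.

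The map $A\mapsto([A]_q)_q$ extends to a unitary map from the charge $0$ subspace of $\cH$ onto $\int^\oplus\cH_q\,\dd q/(2\pi)^d$. The generator $\int^\oplus\cL_q$ agrees with $\cL$ on local vectors, so the two generators coincide. This gives the formula for $S$. Finally, $C(x,t)$ is real because \eqref{eq:lindblad} preserves self-adjointness and $Z_0$ commutes with $M$. It is even in $x$ because $J$ and $V$ are even. Hence $S$ is real.
\end{proof}

\subsection{Resolvent estimates}\label{subsec:resolvent}
From now on we work in $\cH_q$ with $q\neq0$ small, and we write $\cL,\rho,\lambda$ for $\cL_q,\rho_q,\lambda(q)$. Note that $|q|=o(\lambda^{1/2})$ in cases (I) and (II). For $v\in\cH_q$ with $\|v\|\leq1$, let
\[
U\coloneqq\lambda(\lambda-\cL^*)^{-1}v .
\]
All the estimates below are uniform in $v$. By definition,
\begin{equation}\label{eq:weak}
\la U,\cL B\ra=\lambda\la U-v,B\ra,\qquad B\in\Dom(\cL).
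\end{equation}
In charge $0$ we have $\cK\geq2(1-\Pi)$. Since local vectors are a core for $\cL^*$,
\begin{equation}\label{eq:energy}
\lambda\|U\|^2+2\gamma\|U^\perp\|^2\leq\lambda\re\la v,U\ra,\qquad\text{so that}\quad\|U\|\leq1,\quad\|U^\perp\|\lesssim\lambda^{1/2}.
\end{equation}

The dissipation says nothing about $\Pi U$, and we recover information on it from the Hamiltonian. For $E\subset\Z^d$ finite and nonempty, define
\[
u_E(x)\coloneqq\la U,[e^0_Ee^0_x]_q\ra,\qquad x\notin E .
\]
For $x\in E$, put $u_E(x)\coloneqq u_E(x')$, where $x'$ is a nearest point to $x$ outside $E$, chosen covariantly under translations. Then $u_{E+r}(x+r)=e^{-iq\cdot r}u_E(x)$. By \eqref{eq:rules}, for distinct $x,y\notin E$,
\begin{equation}\label{eq:contraction}
\la U,\Pi\cL[e^0_Ee^+_xe^-_y]_q\ra=iJ(x-y)\big(u_E(y)-u_E(x)\big),
\end{equation}
because only $\cA_{xy}$ can remove both factors $e^\pm$. Let $\mathcal S_n$ contain one set from each translation class of $n$-point subsets of $\Z^d$, and let $\nabla$ be the discrete gradient.

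\begin{lem}\label{lem:gradient}
For each $n\geq1$,
\begin{equation}\label{eq:gradient}
\sum_{E\in\mathcal S_n}\|u_E\|_2^2\lesssim1,\qquad\sum_{E\in\mathcal S_n}\|\nabla u_E\|_2^2\lesssim\lambda .
\end{equation}
Consequently, uniformly over the sets $E$ with $n$ points,
\begin{equation}\label{eq:pointwise}
|u_E(x)-u_E(y)|^2\lesssim\lambda\,g(x-y),\qquad\text{and}\qquad\|u_E\|_\infty\lesssim\lambda^{1/4}\ \text{ if }d=1,
\end{equation}
where $g(r)=|r|$ if $d=1$, and $g(r)=\log(2+|r|)$ if $d\geq2$.
\end{lem}

\begin{proof}
First, $\sum_{E\in\mathcal S_n}\sum_{x\notin E}|u_E(x)|^2=(n+1)\|\Pi U_{n+1}\|^2\leq n+1$. Next, the vectors $[e^0_Ee_x^+e_y^-]_q$, with $E\in\mathcal S_n$ and distinct $x,y\notin E$, are orthonormal. Let $B$ be a finite combination of those with $|x-y|\leq2n+1$, with coefficients $\varphi(E,x,y)$.

The motion of $e^+$ under $\cT$ produces the coefficient $-im\sum_xJ(\tilde x-x)\varphi(E,x,y)$ at $(E,\tilde x,y)$. For fixed $(E,y)$, this sum has a bounded number of terms, so its $\ell^2$ norm in $\tilde x$ is $O(\|\varphi(E,\cdot,y)\|_2)$. The motion of $e^-$ is treated in the same way. With Lemma~\ref{lem:bounds}, we obtain $\|\cL B\|\lesssim\|\varphi\|_2$. By \eqref{eq:weak} and \eqref{eq:energy},
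\[
|\la U,\Pi\cL B\ra|\leq|\la U,\cL B\ra|+\|U^\perp\|\,\|\cL B\|\lesssim\lambda^{1/2}\|\varphi\|_2 .
\]
By \eqref{eq:contraction}, duality and the positivity of $J$,
\[
\sum_{E\in\mathcal S_n}\ \sum_{x,y\notin E,\ |x-y|\leq2n+1}|u_E(x)-u_E(y)|^2\lesssim\lambda .
\]
Since $|x-x'|\leq n$ for $x\in E$, these bounds imply \eqref{eq:gradient}.

For $u\in\ell^2(\Z^d)$, Fourier inversion gives
\[
|u(x+r)-u(x)|^2\lesssim\|\nabla u\|_2^2\int_{[-\pi,\pi]^d}\frac{|e^{ik\cdot r}-1|^2}{|k|^2}\,\dd k\lesssim g(r)\|\nabla u\|_2^2 .
\]
If $d=1$, we also have $\|u\|^2_\infty\leq2\|u\|_2\|\nabla u\|_2$. This proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Products of charged observables}
Let $A$ and $B$ be monomials of charges $+1$ and $-1$. For $W\in\ell^2(\Z^d)$, we define
\[
\Phi(W;A\otimes B)\coloneqq\sideset{}{'}\sum_rW(r)\,[A\,\tau_rB]_q ,
\]
where the prime restricts the sum to those $r$ for which $A$ and $\tau_rB$ have disjoint supports. The vectors $[A\,\tau_rB]_q$ are orthonormal for large $|r|$, so $\|\Phi(W;A\otimes B)\|\lesssim\|W\|_2$. Also, $\Pi\Phi(W;A\otimes B)=0$. We extend $\Phi(W;\cdot)$ linearly to finite combinations of such tensors, which we call local tensors. We abbreviate $\mathbf e\coloneqq e_0^+\otimes e_0^-$ and $\Phi(W)\coloneqq\Phi(W;\mathbf e)$. By \eqref{eq:rules},
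\begin{equation}\label{eq:current}
\cL\rho=-\cL^*\rho=\Phi(j_q),\qquad j_q(r)\coloneqq iJ(r)(e^{iq\cdot r}-1).
\end{equation}

The operator $\Pi\cL=\Pi\cR_-$ is bounded on each degree. If $A$ and $B$ both have degree $1$, then $\Pi\cL\Phi(W;A\otimes B)$ is a multiple of $\rho$. Otherwise it has degree at least $2$, and it vanishes unless $A=e_x^+e^0_E$ and $B=e_y^-e^0_{E'}$ with $E\cup E'\neq\emptyset$. In that case, setting $E_r=E\cup(E'+r)$, we get from \eqref{eq:contraction}
\begin{equation}\label{eq:diagonal}
\la U,\Pi\cL\Phi(W;A\otimes B)\ra=i\sideset{}{'}\sum_rW(r)J(r+y-x)\big(u_{E_r}(r+y)-u_{E_r}(x)\big).
\end{equation}

\begin{lem}\label{lem:diagonal}
Let $A,B$ be fixed and not both of degree $1$, and let $W$ depend on $q$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $d\geq2$ or $\alpha>1$, and if $\|W\|_2\lesssim\lambda^{1/2}$ and $\|W\|_\infty=o(\lambda^{1/2})$, then
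\[
\la U,\Pi\cL\Phi(W;A\otimes B)\ra=o(\lambda).
\]
\item If $d=1$, then $|\la U,\Pi\cL\Phi(W;A\otimes B)\ra|\lesssim\lambda^{1/4}\sum_r|W(r)|(1+|r|)^{-\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
We insert \eqref{eq:pointwise} in \eqref{eq:diagonal}. This gives (2) directly. It also gives the bound $C\lambda^{1/2}\sum_r|W(r)|\,(J\sqrt g)(r+y-x)$. Under the assumptions of (1), $J\sqrt g\in\ell^2$ and $\lambda^{-1/2}|W|$ tends weakly to $0$ in $\ell^2$, so this bound is $o(\lambda)$.
\end{proof}

\section{Fractional diffusion of the magnetization}\label{sec:proof}

\subsection{Proof of Theorem~\ref{theo:main}}
The theorem rests on the following identity, which we prove in Sections~\ref{subsec:I}--\ref{subsec:III}.

\begin{prop}\label{prop:key}
With $\psi$ as in Theorem~\ref{theo:main}, we have, as $q\to0$ and uniformly in $v$,
\[
\la U,\cL\rho\ra=-\psi(q)\la U,\rho\ra+o(\lambda).
\]
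\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
In all cases, $\psi/\lambda$ stays between two positive constants. Proposition~\ref{prop:key} and \eqref{eq:weak} with $B=\rho$ give $(\lambda+\psi)\la U,\rho\ra=\lambda\la v,\rho\ra+o(\lambda)$. Setting $\tilde\rho\coloneqq(\lambda+\psi)(\lambda-\cL)^{-1}\rho$, this means that $\la v,\tilde\rho-\rho\ra=o(1)$ uniformly in $v$. Hence $\|\tilde\rho-\rho\|\to0$. Moreover, $(\cL+\psi)\tilde\rho=(\lambda+\psi)(\tilde\rho-\rho)$. By Duhamel's formula,
\[
\|e^{t\cL}\tilde\rho-e^{-t\psi}\tilde\rho\|\leq\int_0^te^{-s\psi}\|(\cL+\psi)\tilde\rho\|\,\dd s\leq\frac{\lambda+\psi}{\psi}\|\tilde\rho-\rho\| .
\]
Replacing $\tilde\rho$ by $\rho$ on the left costs at most $2\|\tilde\rho-\rho\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\mathcal Ff(p)=\int e^{-ip\cdot x}f(x)\,\dd x$. For small $\eps$, the component of $\cZ_\eps(f)$ in $\cH_q$ is $\eps^{-d/2}\mathcal Ff(q/\eps)\rho_q$, and similarly for $P_tf$. For $p\neq0$, the ratio $\psi(\eps p)/\lambda_\eps$ tends to the positive number $D|p|^z$ or $p\cdot\mathsf Dp$. We put $q=\eps p$ in the direct integral and conclude by Theorem~\ref{theo:main} and dominated convergence.
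\end{proof}

By \eqref{eq:weak}, we may add to $\rho$ any corrector $w\in\Dom(\cL)$ with $\|w\|=o(1)$:
\begin{equation}\label{eq:corrector}
\la U,\cL\rho\ra=\la U,\cL(\rho+w)\ra+o(\lambda).
\end{equation}

\subsection{The case of zero magnetization or summable couplings}\label{subsec:I}
We consider case (I). Here the current \eqref{eq:current} is carried by distant pairs, whose two members evolve almost independently. A comparison of sums with integrals gives
\begin{equation}\label{eq:jq}
\|j_q\|_2^2\sim c_{d,\alpha}\lambda,\qquad\|j_q\|_\infty\lesssim|q|^{\min(1,\alpha)}=o(\lambda^{1/2}),\qquad\|\nabla j_q\|_2\lesssim|q|=o(\lambda^{1/2}).
\end{equation}
For the last bound, we used $|\nabla j_q(r)|\lesssim|q|(1+|r|)^{-\alpha}$.

In this subsection, scalar products and norms of tensors are taken in $\cG_+\otimes\cG_-$. Let $\mathbb L$ be the generator of $e^{t\cL_+}\otimes e^{t\cL_-}$. Local tensors are a core for $\mathbb L$, because local vectors are cores for $\cL_\pm$.

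\begin{lem}\label{lem:factor}
For fixed local tensors $Y,Y'$, as $q\to0$,
\begin{align}
\|j_q\|_2^{-2}\,\la\Phi(j_q;Y),\Phi(j_q;Y')\ra&\to\la Y,Y'\ra,\label{eq:factor1}\\
\|j_q\|_2^{-1}\,\big\|\cL\big(\rho+\Phi(j_q;Y)\big)\big\|&\to\|\mathbf e+\mathbb LY\|.\label{eq:factor2}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:factor1}, we may take $Y=A\otimes B$ and $Y'=A'\otimes B'$ with monomial factors. By \eqref{eq:jq}, we may discard any fixed finite set of values of $r$. For $|r|,|r'|$ large, $A\tau_rB$ and $A'\tau_{r'}B'$ each consist of two distant clusters, which are distinguished by their charges. They are translates of each other exactly when $A'=\tau_sA$, $B'=\tau_{s'}B$ and $r'=r+s-s'$ for some $s,s'$. If $A',B'$ are not translates of $A,B$, the limit is thus $0=\la Y,Y'\ra$. If they are, then $\la Y,Y'\ra=1$, and by \eqref{eq:jq} the scalar product equals
\[
e^{-iq\cdot s}\sum_r\overline{j_q(r)}\,j_q(r+s-s')+o(\lambda)=\|j_q\|_2^2+o(\lambda).
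\]

By Lemma~\ref{lem:bounds}, $\cL$ is bounded on each degree, so $\Phi(j_q;Y)\in\Dom(\cL)$. For fixed $\ell$ and large $|r|$, we have $\cL^\ell(A\tau_rB)=(\cL^\ell A)\tau_rB+A\tau_r(\cL^\ell B)$. With $\mathbb L^\ell=\cL^\ell\otimes1+1\otimes\cL^\ell$, this and \eqref{eq:current} yield
\[
\cL\rho+\cL^\ell\Phi(j_q;Y)=\Phi(j_q;\mathbf e+\mathbb L^\ell Y)+O_\ell(\|j_q\|_\infty).
\]
We apply \eqref{eq:factor1} to the local tensor $\mathbf e+\mathbb L^\ell Y$. We then let $\ell\to\infty$, using the uniform convergence in Lemma~\ref{lem:bounds}. This gives \eqref{eq:factor2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in case \textnormal{(I)}]
On $\cG_\pm$ we have $\cK\geq1$, so $\|e^{t\cL_\pm}\|\leq e^{-\gamma t}$. Thus $X\coloneqq\int_0^\infty e^{t\mathbb L}\mathbf e\,\dd t$ solves $\mathbb LX=-\mathbf e$. The map $A\mapsto A^*$ is antiunitary from $\cG_+$ to $\cG_-$ and intertwines $\cL_+$ and $\cL_-$. Therefore
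\[
\Theta\coloneqq\la\mathbf e,X\ra=\int_0^\infty|G(t)|^2\,\dd t\in\Big(0,\frac1{2\gamma}\Big].
\]
Given $\eta>0$, choose a local tensor $Y$ with $\|Y-X\|+\|\mathbf e+\mathbb LY\|<\eta$. Let $w=\Phi(j_q;Y)$, so that $\|w\|\lesssim\lambda^{1/2}$. We split $\cL(\rho+w)$ into three parts.

The part orthogonal to $\ker\cK$ contributes at most $C\eta\lambda$ to $\la U,\cL(\rho+w)\ra$ for small $q$, by \eqref{eq:energy} and \eqref{eq:factor2}. Here $C$ does not depend on $Y$.

The component along $\rho$ is, by \eqref{eq:current} and \eqref{eq:factor1},
\[
\la\rho,\cL(\rho+w)\ra=-\la\Phi(j_q),w\ra=-c_{d,\alpha}\lambda\la\mathbf e,Y\ra+o(\lambda),
\]
and $|\la\mathbf e,Y\ra-\Theta|<\eta$.

The diagonal part of degree at least $2$ contributes $o(\lambda)$. If $d\geq2$ or $\alpha>1$, this follows from Lemma~\ref{lem:diagonal}(1) and \eqref{eq:jq}. If $d=1$ and $\alpha\leq1$, it follows from Lemma~\ref{lem:diagonal}(2), since
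\[
\sum_r|j_q(r)|(1+|r|)^{-\alpha}\lesssim\sum_{r\neq0}\min(1,|qr|)|r|^{-2\alpha}\lesssim\lambda\log(1/|q|).
\]

By \eqref{eq:corrector}, the upper limit of $\lambda^{-1}\sup_v|\la U,\cL\rho\ra+c_{d,\alpha}\Theta\lambda\la U,\rho\ra|$ is at most $C\eta$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The case of nonzero magnetization and nonsummable couplings}\label{subsec:II}
We consider case (II). Now $\cT$ is unbounded, and we include it in the definition of the corrector. Put $J_q(r)\coloneqq J(r)e^{iq\cdot r}$ and $\delta_q(k)\coloneqq\widehat J(k+q)-\widehat J(k)$, so that $j_q=i(J_q-J)$ and $\widehat{j_q}=i\delta_q$. We define $W$ by
\begin{equation}\label{def:W}
\widehat W\coloneqq\frac{i\delta_q}{2\gamma+im\delta_q},\qquad\text{that is,}\qquad2\gamma W+m\,j_q*W=j_q .
\end{equation}
The change of variable $k\mapsto-k-q$ reverses the sign of $\delta_q$. Hence
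\begin{equation}\label{def:Psi}
\Psi(q)\coloneqq\sum_r\overline{j_q(r)}\,W(r)=\int_{\T^d}\frac{2\gamma\,\delta_q(k)^2}{4\gamma^2+m^2\delta_q(k)^2}\,\frac{\dd k}{(2\pi)^d}.
\end{equation}
With $a=d+1-\alpha$, Lemma~\ref{lem:symbol} shows that
\begin{equation}\label{eq:symbol}
\Psi\sim D\lambda,\qquad|\widehat W(k)|\lesssim\min(1,|q||k|^{-a}),\qquad\lim_{k\to0}\widehat J(k)=+\infty .
\end{equation}
The second bound implies $\|W\|_2\lesssim\lambda^{1/2}$. It also shows that $\lambda^{-1/2}\widehat W\to0$ uniformly outside any neighborhood of $0$. Using the Cauchy--Schwarz inequality on a small neighborhood of $0$, we deduce $\|W\|_\infty\lesssim\|\widehat W\|_{L^1}=o(\lambda^{1/2})$.

\begin{lem}\label{lem:free}
Let $\varphi\in\ell^2(\Z^d)$ with $\widehat\varphi$ bounded. Let $A$ and $B$ be fixed monomials of degree $2$ and charges $+1$ and $-1$. Then $\Phi(\varphi)$, $\Phi(\varphi;A\otimes e_0^-)$ and $\Phi(\varphi;e_0^+\otimes B)$ belong to $\Dom(\cL)$, and
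\begin{align}
\cT\Phi(\varphi)&=-m\Phi(j_q*\varphi)+m\varphi(0)\Phi(j_q),\label{eq:free1}\\
\cL\Phi(\varphi;A\otimes e_0^-)&=im\Phi(J*\varphi;A\otimes e_0^-)+O(\|\varphi\|_2),\label{eq:free2}\\
\cL\Phi(\varphi;e_0^+\otimes B)&=-im\Phi(J_q*\varphi;e_0^+\otimes B)+O(\|\varphi\|_2).\label{eq:free3}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $\varphi$ has finite support. Let $\varphi'$ be $\varphi$ with its values at the excluded $r$ replaced by $0$. The motion of a factor $e^-$ standing alone on the right of the tensor turns $\varphi'$ into $imJ*\varphi'$. The motion of a factor $e^+$ standing alone on the left turns it into $-imJ_q*\varphi'$, because $[e_s^+\tau_rB]_q=e^{-iq\cdot s}[e_0^+\tau_{r-s}B]_q$. Motions onto occupied sites are discarded by the definition of $\Phi$. For $\Phi(\varphi)$, only $r=0$ is excluded, and we get \eqref{eq:free1}.

In \eqref{eq:free2}, we have $\|J*(\varphi-\varphi')\|_2\leq2\|J\|_2\|\varphi\|_\infty$. Write $A=e_x^+e_s^0$. The motion of its factor $e^+$ produces the orthonormal vectors $[e_y^+e_s^0e_r^-]_q$ with coefficients $-imJ(x-y)\varphi(r)$, hence a vector of norm at most $\|J\|_2\|\varphi\|_2$. Finally, $\cL-\cT$ is bounded on degree $3$. This proves \eqref{eq:free2}. The proof of \eqref{eq:free3} is the same, with the roles of $e^+$ and $e^-$ exchanged.

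In general, we replace $\widehat\varphi$ by its Fej\'er means, which converge boundedly and in measure. The corresponding $\varphi$, $J*\varphi$ and $J_q*\varphi$ converge in $\ell^2$, and $\cL$ is closed.
\end{proof}

Let $w\coloneqq\Phi(W)$. By \eqref{eq:rules}, $\cR_0w=0$ and $\cR_-w=-\Psi\rho$. Combining \eqref{eq:current}, \eqref{def:W} and \eqref{eq:free1}, we obtain
\begin{equation}\label{eq:exact}
\cL(\rho+w)=-\Psi\rho+mW(0)\Phi(j_q)+\cR_+w .
\end{equation}
The last term describes the scattering of the pair by the other spins. The bound \eqref{eq:energy} only shows that it contributes $O(\lambda)$, the size of the main term. The next lemma improves this, because the member of the pair which is not scattered oscillates at the large frequency $m\widehat J$.

\begin{lem}\label{lem:oscillation}
We have $\la U,\cR_+w\ra=o(\lambda)$.
\end{lem}

\begin{proof}
Since $\Pi\cR_+=0$, Lemma~\ref{lem:bounds} and \eqref{eq:energy} show that $\lambda^{-1}\la U,(\cR_+-\cR_+^\ell)w\ra\to0$ as $\ell\to\infty$, uniformly in $q$. For fixed $\ell$,
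\[
\cR_+^\ell w=\Phi\big(W;\cR_+^\ell e_0^+\otimes e_0^-+e_0^+\otimes\cR_+^\ell e_0^-\big).
\]
It therefore suffices to prove $\la U,\Phi(W;Y)\ra=o(\lambda)$ for $Y=e_x^+e_s^0\otimes e_0^-$ and for $Y=e_0^+\otimes e_y^-e_s^0$. In these two cases we set, respectively,
\[
\widehat W_1\coloneqq\frac{\widehat W}{1+im\widehat J}\qquad\text{and}\qquad\widehat W_1\coloneqq\frac{\widehat W}{1-im\widehat{J_q}},
\]
and we let $w_1\coloneqq\Phi(W_1;Y)$. The denominators have modulus at least $1$, and they tend to infinity as $(k,q)\to0$. Since $\lambda^{-1/2}\widehat W$ is bounded in $L^2$ and tends to $0$ away from $k=0$, we get $\|W_1\|_2=o(\lambda^{1/2})$. By \eqref{eq:free2} or \eqref{eq:free3},
\[
\cL w_1=\Phi(W-W_1;Y)+O(\|W_1\|_2)=\Phi(W;Y)+o(\lambda^{1/2}).
\]
Using \eqref{eq:energy} and then \eqref{eq:weak}, we find
\[
\la U,\Phi(W;Y)\ra=\la U^\perp,\cL w_1\ra+o(\lambda)=-\la U,\Pi\cL w_1\ra+o(\lambda).
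\]
If $d\geq2$, the right-hand side is $o(\lambda)$ by Lemma~\ref{lem:diagonal}(1).

Let $d=1$, and write $u=u_{\{s\}}$. By \eqref{eq:diagonal}, $\la U,\Pi\cL w_1\ra$ equals, respectively,
\[
i\sum_{r\neq s}W_1(r)J(r-x)\big(u(r)-u(x)\big)\quad\text{and}\quad i\sum_{r\neq-s}W_1(r)J(r+y)e^{-iqr}\big(u(y)-u(-r)\big).
\]
Let $\tilde J$ be $J$ in the first case and $J_q$ in the second. Fix $p\in(1/\alpha,2)$, with conjugate exponent $p'>2$. Both sums are bounded by
\[
\|W_1\|_\infty\|J\|_p\|u\|_{p'}+\big(\|\tilde J*W_1\|_\infty+\|W_1\|_\infty\big)\|u\|_\infty .
\]
By Lemma~\ref{lem:gradient} and interpolation, $\|u\|_{p'}+\|u\|_\infty\lesssim\lambda^c$ for some $c>0$. By the definition of $W_1$ and \eqref{eq:symbol}, where $a\geq1$ and $\lambda=|q|^{1/a}$,
\[
\|W_1\|_\infty+\|\tilde J*W_1\|_\infty\lesssim\|\widehat W\|_{L^1}\lesssim\lambda\log(1/|q|).
\]
Hence $\la U,\Pi\cL w_1\ra=o(\lambda)$ in this case too.
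\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in case \textnormal{(II)}]
We insert \eqref{eq:exact} in \eqref{eq:corrector}. The vector $mW(0)\Phi(j_q)$ is orthogonal to $\ker\cK$ and has norm $o(\lambda^{1/2})$, so it contributes $o(\lambda)$. We conclude with Lemma~\ref{lem:oscillation} and $\Psi\sim D\lambda$.
\end{proof}

\subsection{The diffusive case}\label{subsec:III}

\begin{proof}[Proof of Proposition~\ref{prop:key} in case \textnormal{(III)}]
Here $\lambda=|q|^2$ and $\sum_r|r|^2J(r)^2<\infty$. We use the identification \eqref{eq:gauge}, under which $\rho$ does not depend on $q$. Let $\cB_q$ be the operator $\cR_+\Pi$ on $\cH_q$. By \eqref{eq:rules}, $\cL_q\Pi=\cB_q$ and $\Pi\cL_q=-\cB_q^*$ on local vectors. We record three facts.

First, if $q\to0$ and $q/|q|\to\theta$, then by \eqref{eq:current}, $\cB_q\rho/|q|$ converges in norm to
\[
\mathbf j_\theta\coloneqq-\sum_rJ(r)\,(\theta\cdot r)\,[e_0^+e_r^-]_0\neq0 .
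\]

Second, for $n\geq2$, \eqref{eq:contraction} and \eqref{eq:gradient} give
\[
\|\cB_qU_n\|^2=\sum_{E\in\mathcal S_{n-1}}\sum_{x,y\notin E}J(x-y)^2|u_E(x)-u_E(y)|^2\lesssim|q|^2 .
\]
By \eqref{eq:gradient} again, any pointwise limit of $u_E$ is constant and square summable, hence zero. So $\Pi U_n\to0$ weakly.

Third, a transition $e_x^0\to e_x^\pm e_y^\mp$ moves the barycenter by at most $|x-y|$. By the proof of Lemma~\ref{lem:bounds}, $(\cB_q-\cB_0)/|q|$ is therefore bounded on each degree, uniformly in $q$. Each row of its matrix is supported on at most two columns, which do not depend on $q$. Thus $(\cB_q-\cB_0)U_n/|q|\to0$ weakly for $n\geq2$.

Take any sequence of pairs $(q,v)$ with $q\to0$. Along a subsequence,
\[
q/|q|\to\theta,\qquad\la\rho,U\ra\to\mu,\qquad U^\perp/|q|\rightharpoonup\xi,\qquad\cB_qU_{n-1}/|q|\rightharpoonup F_n\quad(n\geq1),
\]
where $U_0=0$. For $B$ local of degree $n$, \eqref{eq:weak} reads $\la U^\perp,\cL_qB\ra=\la\cB_qU_{n-1},B\ra+O(|q|^2)$. Dividing by $|q|$ and using the three facts, we find that $\xi\in\cH_0$ solves the cell problem
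\begin{equation}\label{eq:cell}
\begin{gathered}
\Pi\xi=0,\qquad\la\xi,\cL_0B\ra=\la F_n,B\ra\quad\text{for all local $B$ of degree $n$},\\
F_1=0,\qquad F_2=\mu\,\mathbf j_\theta,\qquad F_n\in\overline{\operatorname{Ran}\cB_0}\ \text{ of degree $n$ for }n\geq3 .
\end{gathered}
\end{equation}
Taking $B$ diagonal shows that any solution is orthogonal to $\operatorname{Ran}\cB_0$. Lemma~\ref{lem:unique}, applied to the difference of two solutions, then shows that $\xi$ is determined by $F_2$.

Now fix a unit vector $\theta$, let $q\to0$ in the direction $\theta$, and choose $v=\rho$. Then $\mu$ is real, because $S$ is. From \eqref{eq:weak} with $B=\rho$ and from \eqref{eq:energy},
\[
\la\xi,\mathbf j_\theta\ra=\mu-1,\qquad2\gamma\|\xi\|^2\leq\mu-\mu^2 .
\]
If $\xi$ were $0$, we would get $\mu=1$ and then $\mathbf j_\theta=F_2=0$, which is false. Hence $0<\mu<1$. The vector $\Xi_\theta\coloneqq\xi/\mu$ solves \eqref{eq:cell} with $F_2=\mathbf j_\theta$, and
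\[
-\la\Xi_\theta,\mathbf j_\theta\ra=(1-\mu)/\mu>0 .
\]
By uniqueness, $\Xi_\theta$ depends linearly on $\theta$. So $-\la\Xi_\theta,\mathbf j_\theta\ra=\theta\cdot\mathsf D\theta$ for a real symmetric positive definite matrix $\mathsf D$.

We return to an arbitrary sequence $(q,v)$ and to the subsequence extracted above. By uniqueness, $\xi=\mu\,\Xi_\theta$. Therefore
\[
|q|^{-2}\la U,\cL\rho\ra\to\la\xi,\mathbf j_\theta\ra=-(\theta\cdot\mathsf D\theta)\lim\la U,\rho\ra .
\]
Every sequence has such a subsequence, which proves the proposition.
\end{proof}

\subsection{The case of the isolated system}

\begin{proof}[Proof of Theorem~\ref{theo:isolated}]
Let $\cL=\cA-\cK$, and let $w_q$ be the corrector of Section~\ref{subsec:II} for $\gamma=1$. By \eqref{eq:exact} and Lemma~\ref{lem:bounds},
\[
\|w_q\|+\|\cL_q(\rho_q+w_q)\|\lesssim\lambda(q)^{1/2}.
\]
Let $A\in\cH$ have components $\eps^{-d/2}\mathcal Ff(q/\eps)(\rho_q+w_q)$ in the direct integral. Then $A\in\Dom(\cL)$, it has degree at most $2$, and
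\[
\|A-\cZ_\eps(f)\|+\|\cK A\|+\|\cL A\|\lesssim\lambda_\eps^{1/2}.
\]
Approximate $A$ by local vectors in the graph norm of $\cL$. Since $\cT$ preserves the degree and $\cL-\cT$ is bounded on each degree, their parts of degree at most $2$ still converge to $A$ in this norm. We thus find a local $A'$ with $\|A'-\cZ_\eps(f)\|+\|\cA A'\|\lesssim\lambda_\eps^{1/2}$.

For $\gamma=0$, the operator $e^{t\cL_L}$ is unitary on $\cH$. Hence
\[
\|e^{t\cL_L}\cZ_\eps(f)-\cZ_\eps(f)\|\leq2\|A'-\cZ_\eps(f)\|+t\|\cL_LA'\| ,
\]
and $\cL_LA'\to\cA A'$ as $L\to\infty$.
\end{proof}

\appendix

\section{The transport coefficient in case (II)}\label{app:symbol}

We assume $m\neq0$ and $d/2<\alpha\leq\min(d,\alpha_c)$, and we set
\[
a\coloneqq d+1-\alpha\geq\max(1,d/2),\qquad z=\frac da,\qquad b\coloneqq\frac{2^a\pi^{d/2}\,\Gamma\big(\frac{a+1}2\big)}{\Gamma\big(\frac\alpha2\big)} .
\]

\begin{lem}\label{lem:symbol}
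The properties \eqref{eq:symbol} hold for $k\in[-\pi,\pi]^d$ and small $q$, with
\[
D=\begin{cases}
\displaystyle\frac{\pi\,b^z\,(2\gamma)^{1-z}|m|^{z-2}}{2a\,(2\pi)^d\sin(\pi z/2)}\int_{\Sph^{d-1}}|\theta_1|^z\,\dd\theta&\text{if }\alpha<\min(d,\alpha_c),\\[12pt]
\displaystyle\frac\gamma\pi\int_\R\frac{\log^2|1+1/p|}{\gamma^2+m^2\log^2|1+1/p|}\,\dd p&\text{if }\alpha=d=1,\\[12pt]
\displaystyle\frac{|\Sph^{d-1}|}{\gamma d^2}&\text{if }\alpha=\alpha_c .
\end{cases}
\]
\end{lem}

\begin{proof}
Away from $k=0$, the Fourier transform on $\R^d$ of the locally integrable function $ir|r|^{-\alpha}$ is $-bk|k|^{-a-1}$. Multiply $ir|r|^{-\alpha}$ by a smooth function which vanishes near $0$ and equals $1$ for $|r|\geq1$. This changes its transform by a smooth function, and makes the transform rapidly decreasing at infinity. By Poisson summation, $\widehat J$ is smooth on $\T^d\setminus\{0\}$ and
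\begin{equation}\label{eq:velocity}
\nabla\widehat J(k)=-b\,k|k|^{-a-1}+O(1),\qquad k\in[-\pi,\pi]^d\setminus\{0\}.
\end{equation}
Since $a\geq1$, it follows that $\widehat J(k)\to+\infty$ as $k\to0$. For $|k|\geq2|q|$ we get $|\delta_q(k)|\lesssim|q||k|^{-a}$, while for $|k|<2|q|$ we have $|q||k|^{-a}\gtrsim1$. As $|\widehat W|\lesssim\min(1,|\delta_q|)$, this proves the bound on $\widehat W$. Note that the integrand in \eqref{def:Psi} is $2\gamma|\widehat W|^2$.

Let $\alpha<\alpha_c$. We put $k=|q|^{1/a}p$ in \eqref{def:Psi}, and we may assume that $q/|q|\to\theta$. The integrand is dominated by $C\min(1,|p|^{-2a})$, which is integrable because $2a>d$. If $a>1$, then $\delta_q(k)\to-b(\theta\cdot p)|p|^{-a-1}$ by \eqref{eq:velocity}. Polar coordinates and the identity
\[
\int_0^\infty\frac{t^{d-1}}{1+t^{2a}}\,\dd t=\frac{\pi}{2a\sin(\pi z/2)}
\]
give the first value of $D$. If $a=1$, then $d=\alpha=1$, $b=2$ and $\delta_q(k)\to-2\log|1+\theta/p|$. This gives the second value.

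Let $\alpha=\alpha_c$. Then $d\geq2$, $a=d/2$ and $b=(2\pi)^{d/2}$. Fix $N\geq2$. The region $|k|\leq N|q|^{2/d}$ contributes $O_N(|q|^2)$ to $\Psi$. Outside this region, $|k|\geq N|q|$, so that $|\delta_q|\lesssim N^{-a}$ and
\[
\delta_q(k)=-b(q\cdot k)|k|^{-a-1}+O\big(N^{-1}|q||k|^{-a}+|q|\big).
\]
Letting $q\to0$ and then $N\to\infty$, we find
\[
\Psi(q)\sim\frac{b^2}{2\gamma(2\pi)^d}\int_{|q|^{2/d}<|k|<1}\frac{(q\cdot k)^2}{|k|^{d+2}}\,\dd k=\frac{|\Sph^{d-1}|}{\gamma d^2}\,|q|^2\log\frac1{|q|}.\qedhere
\]
\end{proof}

\end{document}
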